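\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Transport in quasiperiodic $XY$ chains without duality]
{Transport in isotropic quasiperiodic $XY$ spin chains: a proof without duality}
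\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kachkovskiy's theorem on the asymptotic velocity $Q$ of
$L^2$-degree $0$ reducible quasiperiodic Schr\"odinger operators, and of the resulting
lower bound on the Lieb--Robinson velocity of the isotropic $XY$ chain. The existence of
$Q$ is an instance of von Neumann's mean ergodic theorem. Time reversal forces $Q$ to be,
at each energy, a multiple of the Pauli matrix $\sigma^y$, and one inner product shows
that the multiple is $1/(\pi N'(E))$, where $N$ is the integrated density of states.
The proof uses neither Aubry duality nor Kotani's theorems.
\end{abstract}
\maketitle

\section{Introduction}
The isotropic $XY$ spin chain in a bounded real magnetic potential $\{\nu_j\}$ is
described, on a finite interval $\Lambda=[m,n]\subset\Z$, by the operator
$$
H_\Lambda=-\sum_{j=m}^{n-1}\bigl(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\bigr)
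-\sum_{j=m}^n\nu_j\sigma^z_j
$$
on $\bigotimes_{j\in\Lambda}\C^2$. Here $\sigma_j^{x,y,z}$ are the Pauli matrices at
site $j$; in particular,
$\sigma^y=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$.
By the Lieb--Robinson bound \cite{LR,NS}, there are $C_0,\eta,\mathfrak v>0$ such that,
for all $\Lambda$ and all observables $O_1,O_2$ supported in sets $S_1,S_2\subset\Lambda$,
\begin{equation}\label{LR}
\bigl\|[e^{itH_\Lambda}O_1e^{-itH_\Lambda},O_2]\bigr\|
\le C_0\|O_1\|\|O_2\|\,e^{-\eta(\dist(S_1,S_2)-\mathfrak v|t|)}.
\end{equation}

How small $\mathfrak v$ can be depends on the effective Hamiltonian
$(H\psi)_n=\psi_{n+1}+\psi_{n-1}+\nu_n\psi_n$ in $\ell^2(\Z)$. Define the current and its
time averages by
\begin{equation}\label{AT}
(A\psi)_n=i(\psi_{n+1}-\psi_{n-1}),\qquad A_T=\frac1T\int_0^Te^{itH}Ae^{-itH}\,dt .
\end{equation}
A strong limit $Q$ of $A_T$ is called the \emph{asymptotic velocity}. For periodic
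potentials, Damanik, Lukic and Yessen \cite{DLY}, following Asch and Knauf \cite{AK},
proved that $Q$ exists and that $\mathfrak v\ge2\|Q\|$. Kachkovskiy \cite{K} treated
quasiperiodic potentials with $L^2$-degree $0$ reducible cocycles. He showed that $Q$
exists along a sequence of times and has trivial kernel, and he computed its norm.

The proof in \cite{K} passes to the Aubry dual operators in $\ell^2(\Z^d)$. It uses the
theorem of Jitomirskaya and Kachkovskiy \cite{JK} that these have pure point spectrum,
selects measurable eigenbases, computes the time averages in these bases, and returns
through a direct integral. The norm requires a second argument, based on Kotani theory and
on the action of the cocycle on the upper half-plane. Ge and Kachkovskiy \cite{GK} refined
the duality method to obtain convergence as $T\to\infty$ at every phase, for smooth
conjugations that satisfy an integrability condition. Ballistic lower bounds that do not
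involve $Q$ were obtained by KAM methods in \cite{Zhao}.

In the present paper we obtain the results of \cite{K} by working with $H$ itself.
Covariant operators form a Hilbert space on which the Heisenberg evolution is unitary, so
the existence of $Q$ is the mean ergodic theorem. The Bloch waves represent $H$ as
multiplication by $E$ on $\C^2$-valued functions, so $Q$ becomes a Hermitian $2\times2$
matrix at each energy. This matrix is purely imaginary because $A$ is, and therefore it
equals $q(E)\sigma^y$. Testing $Q$ against operators of the same form gives
$q=1/(\pi N')$. This one formula yields both the trivial kernel and the norm.

Several ingredients are borrowed. The Hilbert space of covariant operators comes from
linear response theory \cite{SB,BGKS}. Computing the time average of a current by
projecting onto conserved quantities is the method of Mazur and Suzuki \cite{Maz,Suz}.
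The conclusions of Section~4 are known from Kotani theory \cite{Kot,Sim,DS,Kot97}, and
expansions in Weyl solutions are classical, see \cite{BRS}; we prove them directly, since
reducibility makes this short. In that proof, the Wronskian is treated as in
\cite[Remark 5.1]{JK}, the identity for $N'$ is a Hellmann--Feynman formula, and
completeness follows from a comparison of total masses, as in \cite{Kot97,JK}. The part
that we believe to be new is the determination of $Q$ in Section~5.

Section~2 contains the definitions and the textbook facts that we use, and Section~3 the
statements. The two theorems are proved in Sections~4 and~5, and the bound on
$\mathfrak v$ in Section~6. Section~7, which is not needed for these proofs, removes the
subsequence and extends the results to general ergodic potentials.

\section{Reducible quasiperiodic operators}
Let $v\in C(\T^d;\R)$, and let $\alpha\in\R^d$ be such that $1,\alpha_1,\dots,\alpha_d$
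are rationally independent. For $x\in\T^d$, put
$$
(H(x)\psi)_n=\psi_{n+1}+\psi_{n-1}+v(x+n\alpha)\psi_n,\qquad n\in\Z .
$$
By a \emph{solution} at energy $E$ we mean any sequence with $H(x)\psi=E\psi$. The
corresponding transfer matrix is
$S_E(x)=\left(\begin{smallmatrix}E-v(x)&-1\\1&0\end{smallmatrix}\right)$.
Inner products are linear in the second argument. Let $\mu^x_{nm}$ be the spectral measure
of $H(x)$ for the pair $\delta_n,\delta_m$. The density of states measure is
$N=\int_{\T^d}\mu^x_{00}\,dx$. Its distribution function $N(E)$ is continuous and equals
$1-2\rho(E)$, where $\rho$ is the fibered rotation number \cite{DeS}. Set
$$
\theta=\theta(E)=2\pi\rho(E)=\pi(1-N(E)).
$$
As in \cite{JK,K}, the family $H(x)$ is called \emph{$L^2$-degree $0$ reducible} if, for
$N$-almost every $E$, some $B\in L^2(\T^d;\mathrm{GL}(2,\C))$ with $|\det B|=1$ satisfies
\begin{equation}\label{red}
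B(x+\alpha)S_E(x)B(x)^{-1}=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix}
\quad\text{for a.e. }x .
\end{equation}

We will use three classical facts.
\begin{enumerate}
\item[(a)] \emph{De la Vall\'ee Poussin's theorem} \cite[Chapter IV, \S9]{Saks}. The
derivative $N'(E)\in[0,+\infty]$ exists for $N$-a.e.\ $E$, and it is infinite almost
everywhere with respect to the singular part of $N$.
\item[(b)] \emph{Weyl solutions} \cite[Chapter 2, Appendix B]{T}. For $\im z>0$, there are
unique solutions $u^\pm(x,z)$ at energy $z$ that are square summable at $\pm\infty$ and
have $u^\pm_0=1$. They are continuous in $(x,z)$ and satisfy $\im u_1^+<0<\im u_1^-$.
For each $x$, the limits $u^\pm(x,E+i0)$ exist and are finite for Lebesgue a.e.\ $E$.
For $n\ge m$,
$$
G_{nm}(x,z):=\ip{\delta_n}{(H(x)-z)^{-1}\delta_m}=\frac{u^+_nu^-_m}{u^+_1-u^-_1},
$$
and the absolutely continuous part of $\mu^x_{nm}$ has density
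$\frac1\pi\im G_{nm}(x,E+i0)$.
\item[(c)] \emph{Von Neumann's theorem.} If $U_t$ is a strongly continuous unitary group,
then $\frac1T\int_0^TU_t\,dt$ converges strongly, as $T\to\infty$, to the orthogonal
projection onto the vectors fixed by the group.
\end{enumerate}

\section{Main results}
Let $A_T(x)$ be given by \eqref{AT} with $H=H(x)$. The following is the main theorem
of~\cite{K}.

\begin{theorem}\label{main}
Assume that the family $H(x)$ is $L^2$-degree $0$ reducible. Then there are times
$T_k\to+\infty$ and a set $\T_0\subset\T^d$ of full measure such that, for every
$x\in\T_0$, the operators $A_{T_k}(x)$ converge strongly to a bounded operator $Q(x)$.
Moreover, $\ker Q(x)=\{0\}$, and $\|Q(x)\|$ does not depend on $x\in\T_0$.
\end{theorem}

Denote by $E(N)$ a non-decreasing inverse of $N(E)$.

\begin{theorem}\label{norm}
In the setting of Theorem~$\ref{main}$, the measure $N$ is absolutely continuous, and
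$$
\|Q(x)\|=\frac1\pi\esssup_{[0,1]}\frac{dE}{dN},\qquad x\in\T_0 .
$$
\end{theorem}

In \cite[Theorem 3.2]{K}, the absolute continuity of $N$ is an additional hypothesis.

\begin{cor}\label{spin}
In the same setting, let $\nu_j=v(x+j\alpha)$ with any $x\in\T^d$. If \eqref{LR} holds
for all $\Lambda$, then $\mathfrak v\ge\frac2\pi\esssup_{[0,1]}\frac{dE}{dN}$.
\end{cor}

The applications to analytic potentials in \cite[Section 3.1]{K} consist in checking
\eqref{red}, and they carry over unchanged.

\section{Bloch waves and the eigenfunction expansion}
Fix a bounded Borel set $\cE$ with $N(\cE)=1$ such that, for every $E\in\cE$, the
conjugation \eqref{red} exists, $N'(E)\in[0,+\infty]$ exists, and
$2\rho(E)\notin\Z+\alpha_1\Z+\dots+\alpha_d\Z$. The last condition excludes countably many
values of $N(E)$, hence a set of $N$-measure zero. It implies that, for measurable
$r\colon\T^d\to\C$,
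\begin{equation}\label{nores}
r(x+\alpha)=e^{\pm2i\theta}r(x)\ \text{ a.e.}\quad\Longrightarrow\quad r=0\ \text{ a.e.}
\end{equation}
Indeed, $|r|$ is constant by ergodicity, and all Fourier coefficients of $r$ vanish.

\begin{lemma}\label{bloch}
After removing countably many points from $\cE$, for each $E\in\cE$ there is
$f\in L^2(\T^d)$ such that $\phi_n(x)=e^{in\theta}f(x+n\alpha)$ is a solution for a.e.\
$x$, and
$$
2\im(\overline{\phi_n}\phi_{n+1})=1,\qquad \|f\|^2=\pi N'(E).
$$
In particular, $0<N'<\infty$ on $\cE$, and $N$ is absolutely continuous by {\rm(a)}.
\end{lemma}

\begin{proof}
Let $f\in L^2(\T^d)$ be the upper left entry of $B^{-1}$. By \eqref{red}, the first column
of $B^{-1}$ is $(\phi_0,\phi_{-1})$, and $\phi$ is a non-zero solution. Since
\begin{equation}\label{cov}
\phi_{n+1}(x)=e^{i\theta}\phi_n(x+\alpha),
\end{equation}
the Wronskian $w=2\im(\overline{\phi_n}\phi_{n+1})$, which does not depend on $n$, is a.e.\
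constant in $x$. If $w=0$, then $\overline{\phi(x)}=r(x)\phi(x)$ with $|r|=1$, and
\eqref{cov} gives $r(x+\alpha)=e^{2i\theta}r(x)$, contrary to \eqref{nores}. So we can
scale $f=f_E$ to have $w=\pm1$.

The equation for $\phi$ says that $h_\theta f=Ef$, where $h_\theta$ is the self-adjoint
operator
$$
(h_\theta g)(x)=e^{i\theta}g(x+\alpha)+e^{-i\theta}g(x-\alpha)+v(x)g(x)
$$
in $L^2(\T^d)$. Note that $\ip{f}{(\partial_\theta h_\theta)f}=-w$. The set
$\{(E,f_E)\colon E\in\cE\}$ lies in the separable space $\R\times L^2(\T^d)$, so it has at
most countably many isolated points. Remove these energies. For any other $E$, there are
$E_j\to E$, $E_j\ne E$, with $f_{E_j}\to f$. Writing $\theta_j=\theta(E_j)$, we have
$$
(E_j-E)\ip{f}{f_{E_j}}=\ip{f}{(h_{\theta_j}-h_\theta)f_{E_j}}
=\pi\bigl(N(E_j)-N(E)\bigr)(w+o(1)).
$$
Division by $E_j-E$ gives $\|f\|^2=\pi wN'(E)$, which also forces $w=1$.
\end{proof}

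\begin{lemma}\label{expansion}
For a.e.\ $x$, there are $\R^2$-valued solutions $\Phi_n(x,E)$, measurable in $E\in\cE$
and with $\det(\Phi_{n+1},\Phi_n)=1$, such that $\delta_n\mapsto\Phi_n(x,\cdot)$ extends
to a unitary operator
$$
\cF_x\colon\ell^2(\Z)\to L^2\bigl(\cE,\tfrac{dE}{2\pi};\C^2\bigr).
$$
This operator transforms $H(x)$ into multiplication by $E$.
\end{lemma}

\begin{proof}
By (b) and Fubini's theorem, for a.e.\ $E\in\cE$ the solutions $u^\pm=u^\pm(x,E+i0)$ exist
for a.e.\ $x$. Fix such an $E$, and write $u^-=a(x)\phi+b(x)\overline\phi$. We have
$|a|^2-|b|^2=2\im u_1^-\ge0$ and $u^-_0=1$, so $a\ne0$. Uniqueness of Weyl solutions gives
$u^-_{n+1}(x)=u^-_1(x)u^-_n(x+\alpha)$. Together with \eqref{cov}, this shows that $r=b/a$
satisfies $r(x+\alpha)=e^{-2i\theta}r(x)$. Hence $b=0$ by \eqref{nores}, that is,
$u^-=\phi/\phi_0$. In the same way, $u^+=\overline\phi/\overline{\phi_0}$. Thus
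\begin{equation}\label{refl}
u^+=\overline{u^-},\qquad\im u_1^->0\qquad\text{for a.e. }(x,E)\in\T^d\times\cE .
\end{equation}

Put $\Phi_n=(\im u_1^-)^{-1/2}(\im u^-_n,\re u^-_n)$. These are solutions, jointly
measurable in $(x,E)$, with $\det(\Phi_{n+1},\Phi_n)=1$ and $|\Phi_n|^2=2|\phi_n|^2$.
By (b) and \eqref{refl}, the absolutely continuous part of $\mu^x_{nm}$ has density
$\frac1{2\pi}\Phi_n\cdot\Phi_m$ on $\cE$. Lemma~\ref{bloch} gives
$$
\int_{\T^d}\int_\cE|\Phi_n|^2\,\frac{dE}{2\pi}\,dx=\int_\cE N'(E)\,dE=1 .
$$
Each $\mu^x_{nn}$ has total mass $1$. So, for a.e.\ $x$, all $\mu^x_{nn}$, and with them
all $\mu^x_{nm}$, are absolutely continuous and carried by $\cE$. Therefore
$\int_\cE\Phi_n\cdot\Phi_m\,\frac{dE}{2\pi}=\ip{\delta_n}{\delta_m}$, and $\cF_x$ is an
isometry. Since $\Phi$ is a solution, $\cF_xH(x)=E\cF_x$. If $g$ is orthogonal to the range
of $\cF_x$, then it is orthogonal to all $E^k\Phi_0$ and $E^k\Phi_1$. Then
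$\Phi_0\cdot g=\Phi_1\cdot g=0$ a.e., and so $g=0$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{norm}}
A measurable, essentially bounded family $C(x)$ of operators in $\ell^2(\Z)$ is called
\emph{covariant} if its matrix entries satisfy $C_{n+1,m+1}(x)=C_{nm}(x+\alpha)$ for a.e.\
$x$. Such families form a $*$-algebra that contains $A$, $H$ and $e^{itH}$. We give it the
inner product
$$
(C,D)_2=\int_{\T^d}\ip{C(x)\delta_0}{D(x)\delta_0}\,dx,
$$
and we write $\overline C$ for the entrywise complex conjugate of $C$.

\begin{lemma}\label{mean}
There is a self-adjoint covariant family $Q$ such that $\|A_T-Q\|_2\to0$ as $T\to\infty$
and, along some sequence $T_k\to\infty$, $A_{T_k}(x)\to Q(x)$ strongly for a.e.\ $x$.
It commutes with $H$ and satisfies $\overline Q=-Q$. If $C$ is covariant and commutes with
$H$, then $(Q,C)_2=(A,C)_2$.
\end{lemma}

\begin{proof}
By covariance, $\|C\|_2^2=\sum_n\int|C_{n0}|^2dx=\sum_n\int|C_{0,-n}|^2dx=\|C^*\|_2^2$.
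Left multiplication by $e^{itH}$ preserves $\|\cdot\|_2$; taking adjoints, so does right
multiplication. Hence $U_tC=e^{itH}Ce^{-itH}$ extends to a unitary group on the completion
of the algebra, and this group is strongly continuous because $H$ is bounded. By (c),
$A_T$ converges in $\|\cdot\|_2$ to $\Pi A$, where $\Pi$ is the orthogonal projection onto
the fixed vectors.

In particular, $A_T(\cdot)\delta_0$ converges in $L^2(\T^d;\ell^2(\Z))$, hence a.e.\ along
some sequence $T_k$. By covariance, $A_{T_k}(x)\delta_n$ converges for all $n$ and a.e.\
$x$. Since $\|A_T(x)\|\le2$, a strong limit $Q(x)$ exists. It is self-adjoint and
covariant, and $Q=\Pi A$, which gives the last claim. It commutes with $H(x)$ because
$\|[H,A_T]\|\le4/T$. Finally, $H$ is real, so $\overline{U_tC}=U_{-t}\overline C$. Thus
conjugation is an antiunitary map that preserves the space of fixed vectors, and it
commutes with $\Pi$. Since $\overline A=-A$, we get $\overline Q=-Q$.
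\end{proof}

\begin{proof}[Proof of Theorems $\ref{main}$ and $\ref{norm}$]
For a bounded Borel function $g\colon\cE\to\R$, put
$\Gamma_g(x)=\cF_x^*\,g(E)\sigma^y\,\cF_x$. Its entries are
\begin{equation}\label{Gamma}
(\Gamma_g)_{nm}(x)=\frac1{2\pi i}\int_\cE g(E)\,s_{nm}(x,E)\,dE,\qquad
s_{nm}=\det(\Phi_n,\Phi_m).
\end{equation}
As a function of $n$, $s_{nm}$ is the solution with $s_{mm}=0$ and $s_{m+1,m}=1$.
Therefore it is continuous in $x$, and $s_{n+1,m+1}(x,E)=s_{nm}(x+\alpha,E)$. So
$\Gamma_g$ is covariant, and it commutes with $H$.

The operator $\cF_xQ(x)\cF_x^*$ commutes with multiplication by $E$, so it is
multiplication by a bounded Hermitian $2\times2$ matrix function of $E$. This matrix is
purely imaginary, because $\overline Q=-Q$ and the $\Phi_n$ are real. Every purely
imaginary Hermitian $2\times2$ matrix is a real multiple of $\sigma^y$. Hence
$Q(x)=\Gamma_{q_x}(x)$ for some function $q_x$. By \eqref{Gamma},
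$$
(H^kQ)_{n+1,n}(x)=\frac1{2\pi i}\int_\cE E^kq_x(E)\,dE,\qquad k=0,1,2,\dots
$$
The right hand side does not depend on $n$. By covariance, the left hand side is then
invariant under $x\mapsto x+\alpha$, hence a.e.\ constant. The moments determine $q_x$, so
$q_x=q$ is the same for a.e.\ $x$.

To find $q$, we test against $\Gamma_g$. Since $(\sigma^y)^2=1$, we have
$Q\Gamma_g=(qg)(H)$. Lemma~\ref{mean} and \eqref{Gamma}, with $s_{1,0}=-s_{-1,0}=1$, give
$$
\int_\cE qg\,dN=(Q,\Gamma_g)_2=(A,\Gamma_g)_2
=i\int_{\T^d}\bigl((\Gamma_g)_{1,0}-(\Gamma_g)_{-1,0}\bigr)\,dx=\frac1\pi\int_\cE g\,dE .
$$
As $g$ is arbitrary, $qN'=1/\pi$ a.e.\ on $\cE$. Thus, for all $x$ in a set $\T_0$ of full
measure, $A_{T_k}(x)$ converges strongly to
\begin{equation}\label{Q}
Q(x)=\cF_x^*\,\frac{\sigma^y}{\pi N'(E)}\,\cF_x .
\end{equation}
The matrix in \eqref{Q} is invertible for every $E\in\cE$, so $\ker Q(x)=\{0\}$. Also,
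$\|Q(x)\|=\esssup_\cE1/(\pi N')$, which does not depend on $x$. This proves
Theorem~\ref{main}.

On $\cE$, the measures $dE$ and $dN$ have the same null sets. The map $E\mapsto N(E)$
sends $dN$ to Lebesgue measure on $[0,1]$, and for $E\in\cE$ the inverse function has
derivative $1/N'(E)$ at the point $N(E)$. This proves Theorem~\ref{norm}.
\end{proof}

\section{Proof of Corollary \ref{spin}}
If \eqref{LR} holds for all $\Lambda$ at one phase $x$, then it holds with the same
constants at all phases $x+n\alpha$, and by continuity at every phase. So we may assume
that $x\in\T_0$. As in \cite{DLY,K}, we first bound the propagator of $H=H(x)$.

Let $a_j=\frac12(\sigma_j^x-i\sigma_j^y)$, and let $\Omega$ be the state with all spins
down. Then $a_j\Omega=0$ and $H_\Lambda\Omega=\lambda\Omega$, where
$\lambda=\sum_{j\in\Lambda}\nu_j$. The orthonormal vectors $a_j^*\Omega$ span an invariant
subspace on which $H_\Lambda$ acts as $\lambda-2H^\Lambda$, where $H^\Lambda$ is the
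restriction of $H$ to $\Lambda$. Hence
$$
\ip{\Omega}{[e^{itH_\Lambda}a_re^{-itH_\Lambda},a_l^*]\Omega}
=\ip{\delta_r}{e^{2itH^\Lambda}\delta_l}.
$$
Apply \eqref{LR} with $t=-T/2$ and let $\Lambda$ increase to $\Z$. We obtain
\begin{equation}\label{prop}
|\ip{\delta_r}{e^{-iTH}\delta_l}|\le C_0e^{-\eta(|r-l|-\mathfrak vT/2)},\qquad T>0 .
\end{equation}

Let $(X\psi)_n=n\psi_n$. Since $i[H,X]=A$, every finitely supported $\psi$ satisfies
\begin{equation}\label{X}
e^{iTH}Xe^{-iTH}\psi=X\psi+TA_T\psi .
\end{equation}
Fix $c>\mathfrak v/2$. By \eqref{prop}, the part of $Xe^{-iTH}\psi$ outside $[-cT,cT]$
tends to zero, so $\|Xe^{-iTH}\psi\|\le cT\|\psi\|+o(1)$. Taking $T=T_k$ in \eqref{X}, we
get $\|Q(x)\psi\|\le c\|\psi\|$. Thus $\mathfrak v\ge2\|Q(x)\|$, and Theorem~\ref{norm}
completes the proof.\qed

\section{Two extensions}
The representation $\cF_x$ also shows that the subsequence in Theorem~\ref{main} is
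unnecessary. The estimate \eqref{ros} below is Rosenblum's lemma from trace class
scattering theory \cite{Ros}.

\begin{prop}\label{full}
In the setting of Theorem~$\ref{main}$, $A_T(x)\to Q(x)$ strongly as $T\to\infty$, for
a.e.\ $x$.
\end{prop}

\begin{proof}
It suffices to consider $\psi$ with $|\cF_x\psi|\le1$ a.e., since multiples of such vectors
are dense. Put $\psi_t=e^{-itH}\psi$. By Plancherel's theorem,
$\int_\R|\ip{\chi}{\psi_t}|^2dt\le\|\chi\|^2$ for every $\chi\in\ell^2(\Z)$. Summing over
$\chi=Y^*\delta_m$, we get, for every Hilbert--Schmidt operator $Y$,
\begin{equation}\label{ros}
\int_\R\|Y\psi_t\|^2\,dt\le\sum_n\|Y\delta_n\|^2 .
\end{equation}
Fix positive integers $\tau$ and $K$. Let $D=A_\tau-Q$, and let $P$ be the projection onto
the sites $|n|\le KT$. The average of $U_tD$ over $[0,T]$ differs from $A_T-Q$ by at most
$2\tau/T$ in operator norm, and $\|D\|\le4$. Therefore, by \eqref{ros} with $Y=DP$,
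$$
\|(A_T-Q)\psi\|\le\frac{2\tau}T\|\psi\|
+\Bigl(\frac1T\sum_{|n|\le KT}\|D\delta_n\|^2\Bigr)^{1/2}
+4\sup_{0\le t\le T}\|(1-P)\psi_t\| .
$$
By covariance and Birkhoff's theorem, for a.e.\ $x$ the middle term tends to
$\sqrt{2K}\,\|A_\tau-Q\|_2$. The upper limit of the supremum is at most $2\|\psi\|/K$: for
finitely supported vectors this follows from \eqref{X} and Chebyshev's inequality, and it
extends to all vectors by density. Now let $T\to\infty$, then $\tau\to\infty$, and then
$K\to\infty$.
\end{proof}

\begin{remark}
Let $H(x)$ be any ergodic family of Schr\"odinger operators in $\ell^2(\Z)$ with bounded
potential, and let $Z$ be the set of real energies at which its Lyapunov exponent vanishes.
The Ishii--Pastur--Kotani theorem \cite{Kot,Sim} (see also \cite{Dam}) states that the
absolutely continuous spectral measures are almost surely carried by $Z$, and that
\eqref{refl} holds with $\cE=Z$. Suppose that the spectrum is almost surely purely
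absolutely continuous. Then the second paragraph of the proof of Lemma~\ref{expansion}
applies with $\cE=Z$, the comparison of masses being unnecessary. Moreover, $N$ is
absolutely continuous and $N'>0$ a.e.\ on $Z$. Apart from ergodicity, Section~5 and
Proposition~\ref{full} use nothing else. Hence Theorems~\ref{main} and~\ref{norm} and
Proposition~\ref{full} hold for every such family, reducible or not.
\end{remark}

\end{document}
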